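# Reachability in Parametric Markov Chains is ETR-Complete on Trees with Two States per Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parameter synthesis asks for parameter values under which a Markov chain reaches its target with a probability above, or below, a threshold. Junges, Katoen, Pérez and Winkler proved this problem complete for the existential theory of the reals (ETR) for non-strict thresholds. In their chains, a parameter may be shared by unboundedly many states. We determine exactly how much sharing is needed. The problem is ETR-complete already when every parameter occurs in at most two states and the chain is a tree. This holds for all four comparison operators, and for both well-defined and graph-preserving valuations. With one state per parameter, all these problems are in P. Two states per parameter also suffice for acyclic chains in which every path meets at most four parametric states.

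*Keywords:* parametric Markov chains, parameter synthesis, existential theory of the reals, imperfect recall

## 1 Introduction

A parametric Markov chain (pMC) describes a random process driven by coins whose biases are unknown but fixed. The same coin may be tossed in several states, which distinguishes pMCs from interval Markov chains. The synthesis problem asks whether the biases can be chosen so that the probability of reaching a target meets a given bound.

If no two states share a coin, synthesis amounts to solving a Markov decision process (MDP). With unrestricted sharing, it is as hard as solving polynomial equations over the reals [7, Theorem 8]. The proof of that result gives every monomial of a quartic polynomial its own branches of a tree, and so reuses each parameter many times.

This article locates the boundary between the two situations. The *multiplicity* of a pMC is the largest number of states that share a parameter. We show that ETR-hardness begins at multiplicity two, even on trees. The usual way to limit occurrences does not apply here: linking two copies $x,x'$ of a variable by a penalty $(x-x')^2$ already uses up both occurrences of each copy.

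### Related work

The closest work is that of Junges et al. [7], which builds on a construction of Chonev [3]. They prove ETR-completeness for non-strict thresholds and NP-hardness for strict ones. For unbounded multiplicity, the strict case can now be settled by combining their construction with the hardness of a strict polynomial inequality on a cube, for which see Schaefer and Štefankovič [12]. Suilen and Pérez [13] use such inequalities in lower bounds for robust MDPs. Our contribution is the bound on the multiplicity.

Gimbert, Paul and Srivathsan [5] prove ETR-completeness for one-player games with imperfect recall; see also Tewolde et al. [14]. These reductions use information sets of unbounded size. The tractability of unshared parameters is familiar from interval chains [2] and underlies parameter lifting [10].

We borrow three techniques: the duality of geometric programming [4], the scaling of equations to a small range (see, e.g., [8]), and repeated squaring as a way to pass to strict inequalities [11].

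### Contributions

- *Synthesis is ETR-complete for tree-shaped pMCs of multiplicity two (Theorem 1).* This covers every comparison operator and both kinds of valuations. The multiplicity is optimal unless P = ETR (Proposition 1).
- *The same holds for acyclic pMCs of multiplicity two and depth four (Theorem 2).* The hard chains of [7] are trees of depth four, so either feature can be kept while the multiplicity drops to two.
- *One-player games are ETR-complete when every information set has at most two nodes (Corollary 1).*

## 2 Preliminaries

The class ETR consists of the problems with a polynomial-time many-one reduction to the existential theory of the reals. The problem ETR-INV asks whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution in $[1/2,2]^n$. It is ETR-complete [1].

We use the following consequence of the main theorem of [6].

**Lemma 1.** *There is a polynomial $\pi$ with the following property. Let $f$ be a rational polynomial of encoding length $\ell$, with exponents written in unary. Then the maximum of $f$ on $[0,1]^n$ is either zero or has absolute value greater than $2^{-2^{\pi(\ell)}}$.*

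Logarithms are natural. For $a,b>0$ put
$$D(a,b)=a\log(a/b)-a+b .$$
By Taylor's theorem, $D(a,b)$ lies between $(a-b)^2/(2\max(a,b))$ and $(a-b)^2/(2\min(a,b))$. Furthermore, for all $z>0$,
$$a\log z-bz\le a\log(a/b)-a,\qquad\text{with equality at } z=a/b. \tag{1}$$

## 3 Parametric Markov chains

### 3.1 Fundamentals

All our pMCs are *simple* in the sense of [7]. Such a chain has finitely many states, an initial state, a set of targets, and parameters $x_1,\dots,x_n$. A state either has a constant rational distribution over its successors or is *parametric*. A parametric state moves to one successor with probability $x_i$ and to another with probability $1-x_i$.

The *well-defined* valuations are the points of $[0,1]^n$, and the *graph-preserving* valuations are those of $(0,1)^n$. The *solution function* $\mathsf{sol}$ maps a valuation to the probability of reaching a target.

The *multiplicity* is the maximum number of states that use the same parameter. The *depth* is the maximum number of parametric states on a path. We disregard the self-loops of absorbing states when calling a chain acyclic or tree-shaped.

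### 3.2 Problem statement

For ${\bowtie}\in\{<,\le,\ge,>\}$, the problem $\mathrm{REACH}^{\bowtie}_{\mathrm{wd}}$ asks whether some well-defined valuation satisfies $\mathsf{sol}\bowtie 1/2$. The problem $\mathrm{REACH}^{\bowtie}_{\mathrm{gp}}$ asks the same for graph-preserving valuations. We write $\mathrm{REACH}^{\bowtie}_{*}$ for these eight problems.

One kind of reduction handles all eight. A *separating reduction* produces an acyclic pMC with absorbing targets such that $\max_{[0,1]^n}\mathsf{sol}>1/2$ for positive instances and $\max_{[0,1]^n}\mathsf{sol}<1/2$ for negative instances. Since $\mathsf{sol}$ is then a polynomial, positive instances also have graph-preserving witnesses. This gives hardness for $>$ and $\ge$. Exchanging the targets with the other absorbing states replaces $\mathsf{sol}$ by $1-\mathsf{sol}$, which gives hardness for $<$ and $\le$.

## 4 Quantitative reachability problems

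Table 1 summarises the results.

| Chains | Multiplicity one | Multiplicity two |
|---|---|---|
| trees | in P (Prop. 1) | ETR-complete (Thm. 1) |
| acyclic, depth four | in P (Prop. 1) | ETR-complete (Thm. 2) |
| arbitrary | in P (Prop. 1) | ETR-complete (Thm. 1) |

*Table 1: The complexity of each of the eight problems $\mathrm{REACH}^{\bowtie}_{*}$.*

### 4.1 Upper bounds

All eight problems are in ETR [7, Section 5]. The next statement is essentially known. We include a proof that covers the graph-preserving cases.

**Proposition 1.** *For multiplicity one, the problems $\mathrm{REACH}^{\bowtie}_{*}$ are in P.*

*Proof.* Replace each parametric state by a choice between its two successors. Valuations are exactly the memoryless randomised strategies of the resulting MDP. Hence the maximum and minimum of $\mathsf{sol}$ on $[0,1]^n$ exist and are computable in polynomial time [9]. This settles the well-defined cases.

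For graph-preserving valuations, make the targets absorbing. Almost every run reaches either a target or a state with no path to a target. Exchanging these two sets, we need only treat $>$ and $\ge$. The function $\mathsf{sol}$ is the supremum of the finite-horizon reachability probabilities, which are polynomials. Its supremum on the open cube therefore equals its maximum on the closed cube.

It remains to decide whether this maximum is attained in the open cube. There, Cramer's rule shows that $\mathsf{sol}$ is a quotient of affine functions of any single parameter, with non-vanishing denominator. On each axis-parallel segment it is thus constant or strictly monotone. An interior maximiser consequently forces $\mathsf{sol}$ to be constant on the open cube. So it suffices to test the point $(1/2,\dots,1/2)$. ∎

### 4.2 Lower bounds for trees

**Theorem 1.** *The problems $\mathrm{REACH}^{\bowtie}_{*}$ are all ETR-complete for tree-shaped simple pMCs of multiplicity two.*

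We reduce from the following problem.

**Lemma 2.** *Fix $\delta>0$. Consider systems of equations of the forms*
$$X=c\quad(c\in\mathbb Q_{>0}),\qquad XY=Z,\qquad 2Y=1+X .$$
*It is ETR-hard to distinguish systems with a solution in $[1-\delta,1+\delta]^n$ from systems with no positive solution.*

*Proof.* Take an ETR-INV instance and a small rational $\varepsilon>0$. Replace each unknown $x$ by $a=\varepsilon x$, and enforce its range by $(a-\varepsilon/2)(2\varepsilon-a)=s^2$ with $s$ fresh. Naming subterms yields equations of the forms $a=\text{const}$, $a+b=c$ and $ab=c$. For a negative instance they have no real solution. For a positive instance they have a solution with all values $O(\varepsilon)$.

Represent $a$ by $X_a=1+a$. The relation $U=(X+X')/2$ is expressed by $XY=X'$, $2Y'=1+Y$ and $XY'=U$, with $Y,Y'$ fresh. Now $a+b=c$ says that $(X_a+X_b)/2=(1+X_c)/2$. Likewise, $ab=c$ says that $X_aX_b=X_e$, where $e=a+b+c$. The intended values are all $1+O(\varepsilon)$, with an absolute implied constant. ∎

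#### From expressions to trees

An *expression* is built from rational constants by sums $E_1+E_2$ and by products $x\cdot E$ with a variable $x$. It is *read-twice* if every variable occurs at most twice. We may multiply a subexpression by a rational number, or rescale a variable, by adjusting the constants.

**Lemma 3.** *From a read-twice expression $E$ one can compute in polynomial time a tree-shaped pMC of multiplicity at most two with $\mathsf{sol}=1/2+E/\mu$, for some rational $\mu>0$.*

*Proof.* We use induction on $E$.

- For a constant $c$, put $\mu=2|c|+1$. Move to a target with probability $1/2+c/\mu$ and to a sink otherwise.
- For $x\cdot E$, keep $\mu$. Enter the tree for $E$ with probability $x$. Otherwise, toss a fair coin between a target and a sink.
- For $E_1+E_2$, put $\mu=\mu_1+\mu_2$. Enter the tree for $E_i$ with probability $\mu_i/\mu$. ∎

**Example 1.** Let $H_0=1/2$ and $H_k=z_k(2H_{k-1}-z_k)$. These expressions are read-twice. On the unit cube, $\max H_k=(\max H_{k-1})^2=2^{-2^k}$.

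#### Blocks

We use three kinds of variables. A *register* $v$ is a pair of variables $r_v,q_v$. We write $W_v=r_vq_v$ and $\bar r_v=r_vq_v^2$. In the intended valuations $W_v=1$, so that $\bar r_v=1/r_v$. A *control* is a single variable $t$. The identities
$$
\begin{aligned}
r_v\bigl(E_1+q_v(E_2+q_v(E_3+r_vE_4))\bigr)&=r_vE_1+W_vE_2+\bar r_vE_3+W_v^2E_4,\\
t(E_1+tE_2)&=tE_1+t^2E_2
\end{aligned}\tag{2}
$$
let us multiply any number of summands by these monomials while reading $r_v$, $q_v$ and $t$ only twice.

Variables of the third kind are *wires*. Each wire will be read once on a common initial path of the tree, and once more as a summand inside (2).

**Definition 1.** A *block* consists of:

- finitely many registers and controls;
- rationals $0<s_0<s_1<\dots<s_{m+1}$;
- disjoint finite sets $I_1,\dots,I_m$ of wires, called *stages*, where each wire $x$ has an *anchor* $n_x$ of the form $r_v$, $\bar r_v$, $t$ or $t^2$;
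- a *reward* $G$, which is a rational linear combination of $1$ and the monomials $r_v,W_v,W_v^2,t$.

Given positive wire values and a number $y_0>0$, put $y_j=y_{j-1}\prod_{x\in I_j}x$ and
$$
\begin{aligned}
\Gamma^\circ&=G-\sum_{j=1}^m\sum_{x\in I_j}s_j(n_xx-1)-\sum_{j=0}^m(s_{j+1}-s_j)(y_j-1),\\
\Gamma&=\Gamma^\circ+s_{m+1}\log y_m-s_0\log y_0 .
\end{aligned}
$$

Only $\Gamma^\circ$ will appear in the final expression. The logarithms serve the analysis, and they telescope when blocks are concatenated. The next lemma eliminates the wires by the duality argument of geometric programming.

**Lemma 4.** *Suppose that all wires and anchors are positive, and let $s_0=S_0<S_1<\dots<S_{m+1}=s_{m+1}$. Then*
$$
\Gamma\le G+\sum_{j=1}^m\sum_{x\in I_j}\bigl(D(S_j,s_j)-S_j\log n_x\bigr)+\sum_{j=0}^m D(S_{j+1}-S_j,\;s_{j+1}-s_j). \tag{3}
$$
*Equality holds if $x=S_j/(s_jn_x)$ for all $j$ and $x\in I_j$, and $y_j=(S_{j+1}-S_j)/(s_{j+1}-s_j)$ for all $j$.*

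*Proof.* Summation by parts gives
$$
s_{m+1}\log y_m-s_0\log y_0=\sum_{j=0}^m(S_{j+1}-S_j)\log y_j+\sum_{j=1}^m\sum_{x\in I_j}S_j\log x. \tag{4}
$$
Substitute this into $\Gamma$ and apply (1) to each wire and each $y_j$. ∎

#### A block for two equations

**Proposition 2.** *There are rationals $\rho,\delta\in(0,1/2)$ and a block with five distinguished registers, whose $r$-variables we call $X,Y,X',Y',Z'$, such that the following hold.*

*(a) Suppose that all variables lie in $[0,1+\rho]$, that the wires and $y_0$ are positive, and that $W_v\ge1-\rho$ for all $v$. Then $\Gamma\le0$. Moreover, $\Gamma=0$ implies*
$$2Y=1+X\quad\text{and}\quad X'Y'=Z'. \tag{5}$$

*(b) Every solution of (5) in $[1-\delta,1+\delta]^5$ extends to a valuation of all variables in $(0,1+\rho]$ with $W_v=1$ for all $v$, $y_0=y_m=1$, and $\Gamma=0$.*

Multiplicative equations are linear in the logarithms in (3), and constant multipliers $S_j$ suffice for them. For the additive equation, we let the multipliers vary along the solution set. The last sum in (3) then produces error terms, which call for further registers and equations. To stop this process, we choose quadratic multipliers that split into linear factors, as do their consecutive differences.

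*Proof.* **Multipliers and registers.** Let $m=63$, and define polynomials in $w$ by
$$
\sigma_0=\tfrac12,\quad\sigma_1=1,\quad\sigma_2=4(1+w)^2,\quad\sigma_3=8(1+w)(1-w),\quad\sigma_4=16(1-w)^2,
$$
and $\sigma_j=20+j$ for $5\le j\le64$. Put $s_j=\sigma_j(0)$. The polynomials $\sigma_2,\sigma_3,\sigma_4$ form a basis of the polynomials of degree at most two, and
$$4\sigma_2+4\sigma_3+\sigma_4=64. \tag{6}$$
The non-constant differences are
$$
\begin{aligned}
\sigma_2-\sigma_1&=3(1+2w)(1+\tfrac23w),&\qquad \sigma_3-\sigma_2&=4(1+w)(1-3w),\\
\sigma_4-\sigma_3&=8(1-w)(1-3w),& \sigma_5-\sigma_4&=9(1+4w)(1-\tfrac49w).
\end{aligned}
$$

Let $A=\{1,2,\frac23,-1,-3,4,-\frac49\}$. Take a register for each $\alpha\in A$, one for each of the 28 unordered pairs $\alpha\beta$ (allowing $\alpha=\beta$), and three more for $X',Y',Z'$. Set $Y=r_1$ and $X=r_2$. The intended values are
$$r_\alpha=1+\alpha w,\qquad r_{\alpha\beta}=(1+\alpha w)(1+\beta w). \tag{7}$$
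By the factorisations above, there are pair registers $v(j)$ and $v'(j)$ such that, under (7),
$$
\sigma_j=s_j\,r_{v(j)}\quad(2\le j\le4),\qquad \sigma_{j+1}-\sigma_j=(s_{j+1}-s_j)\,r_{v'(j)}\quad(1\le j\le4).
$$
For all other $j$ we read $r_{v'(j)}$ as $1$. There are three controls $t_2,t_3,t_4$.

Write $u_v=\log r_v$ and $\omega_v=\log W_v$, so that $\log\bar r_v=2\omega_v-u_v$. The 29 *product forms* are the linear forms $\Lambda_{\alpha\beta}=u_{\alpha\beta}-u_\alpha-u_\beta$ and $\log Z'-\log X'-\log Y'$.

Put $\eta_\alpha=(r_\alpha-1)-\alpha(r_1-1)$ and expand
$$\sum_\alpha\eta_\alpha^2=a_0+\sum_\alpha a_\alpha r_\alpha+\sum_{\alpha\beta}a_{\alpha\beta}r_\alpha r_\beta .$$
Let $\Pi$ be the affine function obtained by replacing each $r_\alpha r_\beta$ with $r_{\alpha\beta}$. Choose rationals $\gamma_{\alpha\beta j}$ with
$$\sum_{j=2}^4\gamma_{\alpha\beta j}\,\sigma_j=(1+\alpha w)(1+\beta w).$$

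**Wires and reward.** To *place* an integer form $\sum_vk_vu_v$ in stage $j$ means the following. For each $v$ we add $|k_v|$ new wires to $I_j$, anchored at $\bar r_v$ if $k_v>0$ and at $r_v$ if $k_v<0$. The terms $-S_j\log n_x$ of these wires add up to $S_j\sum_vk_vu_v$, plus $-2S_j\omega_v$ for each wire anchored at $\bar r_v$.

The construction depends on positive integers $N,M,K$, chosen below. We require $N$ and $M$ to be divisible enough that the forms we place are integral. Start with empty stages and $G=0$.

1. For each product form $\Lambda$, reserve two stages $j,j'$ among $6,\dots,63$. Place $(M/s_j)\Lambda$ in stage $j$ and $-(M/s_{j'})\Lambda$ in stage $j'$.
2. For $j=2,3,4$, place $N\sum_{\alpha\beta}a_{\alpha\beta}\gamma_{\alpha\beta j}\Lambda_{\alpha\beta}$ in stage $j$. Add the single term $-N\Pi$ to $G$.
3. For $j=2,3,4$, place $Nu_{v(j)}$ in stage $j$, add $N$ wires anchored at $t_j$ to that stage, and add $Ns_j(t_j-r_{v(j)})$ to $G$.
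4. For $j=1,\dots,4$, place $u_{v'(j)}$ in stage $j$ and $-u_{v'(j)}$ in stage $j+1$, and add $(s_{j+1}-s_j)(r_{v'(j)}-1)$ to $G$.
5. Let $\nu_{jv}$ count the wires of stage $j$ anchored at $\bar r_v$. For each $v$, add pairs of wires, one anchored at $r_v$ and one at $\bar r_v$, to stages $2,3,4$ until $(\nu_{2v},\nu_{3v},\nu_{4v})$ is a multiple of $(4,4,1)$. Then add $2\sum_j\nu_{jv}s_j(W_v-1)-K(W_v-1)^2$ to $G$.
6. For each wire now in a stage $j\in\{2,3,4\}$, add to that stage a *companion* wire anchored at $t_j^2$, and add $2s_j(t_j-1)$ to $G$.

**The bound near the all-ones point.** Let $U$ be the region where all $r_v$, $W_v$ and $t_j$ are within $\rho_0$ of $1$. On $U$ we choose the multipliers as follows:

- $S_j=s_j$ for $j=0,1,5,64$;
- $S_j=s_jt_j$ for $j=2,3,4$;
- $S_j=s_je^{-\Lambda/3}$ and $S_{j'}=s_{j'}e^{\Lambda/3}$ for the two stages reserved for $\Lambda$.

Fix $\rho_0\in(0,1/2)$ so small that, on $U$, this sequence is increasing and $(W_v-1)^2\ge\omega_v^2/2$. The choice is independent of $N,M,K$.

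We now evaluate the right-hand side of (3). Consider a wire $x$ in a stage $j\in\{2,3,4\}$, its companion, and their reward from step 6. Together they contribute
$$2D(s_jt_j,s_j)-S_j\log n_x-2S_j\log t_j+2s_j(t_j-1)=-S_j\log n_x. \tag{8}$$
A stage reserved for $\pm\Lambda$ has $3M/s_j$ wires. Apart from terms in the $\omega_v$, it contributes $3M(1-e^{\mp\Lambda/3})$. Collecting all terms gives $\Gamma\le B_1+\dots+B_5$, where $B_i$ corresponds to step $i$:
$$
\begin{aligned}
B_1&=3M\sum_\Lambda\bigl(2-e^{\Lambda/3}-e^{-\Lambda/3}\bigr),\\
B_2&=-N\Pi+N\sum_{\alpha\beta}a_{\alpha\beta}\Lambda_{\alpha\beta}\sum_{j=2}^4\gamma_{\alpha\beta j}S_j,\\
B_3&=-N\sum_{j=2}^4s_jD(t_j,r_{v(j)}),\\
B_4&=\sum_{j=0}^{63}D\bigl(S_{j+1}-S_j,\;(s_{j+1}-s_j)r_{v'(j)}\bigr),\\
B_5&=\sum_v\Bigl(2\sum_j\nu_{jv}\bigl(s_j(W_v-1)-S_j\omega_v\bigr)-K(W_v-1)^2\Bigr).
\end{aligned}
$$
Here $B_5$ collects all terms in the $\omega_v$. The term $B_4$ absorbs the last sum of (3), through the identity $D(a,b)-a\log r+b(r-1)=D(a,br)$.

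Define non-negative error measures by
$$
\xi^2=\sum_\alpha\eta_\alpha^2+\sum_{j=2}^4(t_j-r_{v(j)})^2,\qquad \lambda^2=\sum_\Lambda\Lambda^2,\qquad \omega^2=\sum_v\omega_v^2 .
$$
In the following estimates, the $O$-constants are uniform on $U$ and independent of $N,M,K$. With $w=r_1-1$, the equations (7) hold up to $O(\xi+\lambda)$. Hence $S_j=\sigma_j(w)+O(\xi+\lambda)$ for every $j$.

The inequality $e^z+e^{-z}\ge2+z^2$ and the bounds on $D$ give
$$B_1\le-\tfrac M3\lambda^2,\qquad B_3\le-N\sum_{j=2}^4(t_j-r_{v(j)})^2,\qquad B_4=O(\xi^2+\lambda^2).$$
Since $r_{\alpha\beta}=r_\alpha r_\beta e^{\Lambda_{\alpha\beta}}$, we have
$$\Pi=\sum_\alpha\eta_\alpha^2+\sum_{\alpha\beta}a_{\alpha\beta}r_\alpha r_\beta\Lambda_{\alpha\beta}+O(\lambda^2).$$
Also, $\sum_j\gamma_{\alpha\beta j}S_j=r_\alpha r_\beta+O(\xi+\lambda)$. The first-order terms of $B_2$ therefore cancel, leaving
$$B_2=-N\sum_\alpha\eta_\alpha^2+N\cdot O\bigl(\lambda(\xi+\lambda)\bigr).$$
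Finally, by (6) and step 5, each sum $\sum_j\nu_{jv}\sigma_j(w)$ is the constant $\sum_j\nu_{jv}s_j$. As $W_v-1=\omega_v+O(\omega_v^2)$, this gives
$$B_5\le C'\omega(\xi+\lambda+\omega)-\tfrac K2\omega^2,$$
where $C'$ depends on $N$ and $M$ but not on $K$.

Altogether, for an absolute constant $C$,
$$
\Gamma\le-N\xi^2-\tfrac M3\lambda^2-\tfrac K2\omega^2+C(\xi^2+\lambda^2)+CN\lambda(\xi+\lambda)+C'\omega(\xi+\lambda+\omega).
$$
Choose $N\ge C+3$, then $M$ sufficiently large, and then $K$ sufficiently large. The mixed terms are absorbed, and we obtain
$$\Gamma\le-(\xi^2+\lambda^2+\omega^2)\quad\text{on }U. \tag{9}$$
The block is now fixed.

**Part (a).** The conditions $r_v,q_v\le1+\rho$ and $W_v\ge1-\rho$ force $r_v,W_v=1+O(\rho)$. From here on, $O$-constants may depend on the block.

Suppose first that all $t_j\ge1-\rho_0$. For small $\rho$ we are then in $U$, and (9) applies. If $\Gamma=0$, then $\eta_2=0$ and $\lambda=0$, which gives (5).

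Now suppose that some $t_j<1-\rho_0$. We claim that
$$\Gamma\le-N\sum_{j=2}^4s_jD(t_j,1)+O(\rho), \tag{10}$$
where $D(0,1)=1$. By continuity we may assume that the controls are positive. Using (4) with $S_j=s_j$, and $\log y\le y-1$, we get
$$\Gamma\le G+\sum_j\sum_{x\in I_j}s_j(\log x-n_xx+1).$$
Put $S'_j=s_jt_j/(1+\rho)$ for $j=2,3,4$, and $S'_j=s_j$ otherwise. Since $S'_j\le s_j$ and $\log x\le\rho$, we have $s_j\log x\le S'_j\log x+s_j\rho$. So (1) yields
$$\Gamma\le G+\sum_j\sum_{x\in I_j}\bigl(D(S'_j,s_j)-S'_j\log n_x\bigr)+O(\rho).$$
As $t\log t$ is bounded on $(0,2]$, replacing $S'_j$ by $s_jt_j$ for $j=2,3,4$ changes this bound by $O(\rho)$. Then (8) applies. All of $u_v$, $\omega_v$ and $\Pi$ are $O(\rho)$. Up to $O(\rho)$, only the terms $Ns_j(t_j-1-t_j\log t_j)$ of step 3 remain. This proves (10).

Consequently $\Gamma\le-4N\,D(1-\rho_0,1)+O(\rho)$, which is negative for small $\rho$. Fix a rational $\rho$ that is small enough for both cases.

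**Part (b).** Put $w=Y-1$ and assign the values (7). Set $q_v=1/r_v$ and $t_j=r_{v(j)}$. For small $\delta$ this point lies in $U$. We have $\xi=\lambda=\omega=0$ and $S_j=\sigma_j(w)$, so every $B_i$ vanishes.

Set $y_0=1$ and $x=S_j/(s_jn_x)$ for $x\in I_j$. In stages $2,3,4$, the product of a wire $x$ and its companion is $1/n_x$. In the other stages, $x=1/n_x$. Therefore the wires from each of steps 1, 2, 3 and 5, with their companions, have product $1$ in every stage. Step 4 leaves
$$\prod_{x\in I_j}x=r_{v'(j)}/r_{v'(j-1)} .$$
Thus $y_j=r_{v'(j)}=(S_{j+1}-S_j)/(s_{j+1}-s_j)$, and in particular $y_m=1$. Equality holds in Lemma 4, so $\Gamma=0$.

All the assigned values tend to $1$ as $\delta\to0$. They therefore lie in $(0,1+\rho]$ for a small enough rational $\delta$. ∎

#### The reduction

*Proof of Theorem 1.* Fix the block and the constants $\rho,\delta$ of Proposition 2. They do not depend on the input. Take a system as in Lemma 2, and give each unknown $X$ a register.

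For each equation $XY=Z$ or $2Y=1+X$, take a copy of the block. Identify the appropriate distinguished registers with those of the unknowns in the equation. All other variables are private to the copy. Number the copies $g=1,\dots,b$, where we may assume $b\ge1$.

Let $R$ be the product of all wires. In copy $g$, let $y_0$ be the product of the wires of copies $1,\dots,g-1$, divided by $R$. Then $y_m$ in one copy equals $y_0$ in the next. The first $y_0$ is $1/R$ and the last $y_m$ is $1$. With $\kappa=s_{m+1}/s_0$, define
$$
E=R\cdot\Bigl(\sum_{g=1}^b\kappa^g\Gamma_g^\circ-s_{m+1}\bigl(\tfrac1R-1\bigr)-J\Bigr),\qquad
J=\sum_{\text{equations }X=c}r_X(1-cq_X)^2+L\sum_v(W_v-1)^2 .
$$
To choose $L$, note that $\Gamma^\circ$ is bounded above by a constant $C_0>0$ when all variables lie in $[0,1+\rho]$. We take an integer $L$ of polynomial bit-size with $L\rho^2>s_{m+1}+C_0\sum_g\kappa^g$.

*The function $E$ is a read-twice expression.* List the wires copy by copy and stage by stage. Each $Ry_j$ is the product of a prefix of this list. Hence $E=RV-P$, where $P$ is a positive combination of prefix products that includes the empty product.

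Note that $r(1-cq)^2=r-2cW+c^2\bar r$. So $V$ is a linear combination of $1$, the monomials $r_v,W_v,\bar r_v,W_v^2,t$, and one term $n_xx$ for each wire. By (2), we can write $V$ reading each wire once and every other variable at most twice. Horner's rule for $RV-P$ reads each wire once more. The result has polynomial size.

*Negative instances give $E<0$ on $[0,1+\rho]^n$.* If $R=0$, then $E=-P<0$. If $R>0$ and some $W_v<1-\rho$, then $E<0$ by the choice of $L$. Otherwise, the logarithms telescope and
$$\frac ER=\sum_g\kappa^g\Gamma_g-s_{m+1}\Bigl(\frac1R-1+\log R\Bigr)-J. \tag{11}$$
Every term is non-positive, the first ones by Proposition 2(a). If $E=0$, then all $\Gamma_g$ and $J$ vanish. The numbers $r_X$ then form a positive solution of the system, which is impossible.

*Positive instances give a zero of $E$.* Take a solution in $[1-\delta,1+\delta]^n$. Set $r_X=X$ and $q_X=1/X$, and give unused distinguished registers the value $1$. Extend this valuation in each copy by Proposition 2(b). The wires of each copy have product $1$, so $R=1$ and each $y_0$ equals $1$. Every term in (11) vanishes.

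*A separating reduction.* Rescale the variables to $[0,1]$. The expansion of an expression has at most one monomial per constant, so Lemma 1 applies to $E$. It provides a polynomially bounded $k$ such that $\max E<-2^{-2^k}$ for negative instances.

Add the expression $H_k$ of Example 1, in fresh variables. The maximum of $E+H_k$ is positive for positive instances and negative for negative ones. Lemma 3 turns this into a separating reduction to tree-shaped pMCs of multiplicity two. ∎

### 4.3 Lower bounds for bounded depth

The trees above contain a long path. If branches may merge, constant depth suffices.

**Theorem 2.** *The problems $\mathrm{REACH}^{\bowtie}_{*}$ are all ETR-complete for acyclic simple pMCs of multiplicity two and depth four.*

We replace the usual penalty $(y-x^2)^2$ by
$$g(x,y,s,t)=(x-y)^2+x(1-x)+(1-x)\,s\,(s-2x)+x\,t\,\bigl(t(1+x)-2(1-y)\bigr).$$

**Lemma 5.** *For $x,y\in[0,1]$, we have $\min_{s,t\in[0,1]}g=(y-x^2)^2/(1+x)$.*

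*Proof.* From $(y-x^2)^2+x(1-y)^2=(1+x)\bigl((x-y)^2+x(1-x)^2\bigr)$ we obtain
$$g=\frac{(y-x^2)^2}{1+x}+(1-x)(s-x)^2+x(1+x)\Bigl(t-\frac{1-y}{1+x}\Bigr)^2 .$$
The last two terms are non-negative, and they vanish for suitable $s,t\in[0,1]$. ∎

**Lemma 6.** *Let $F$ be a rational polynomial of degree at most two in $x_1,\dots,x_n$, plus a sum of terms $g(x_a,x_b,s,t)$, each with its own variables $s,t$. In polynomial time one can construct an acyclic pMC of multiplicity at most two and depth at most four with $\mathsf{sol}=1/2-cF$, for some $c>0$.*

*Proof.* Write $-F=\sum_\ell\ell\,F_\ell$, where $\ell$ ranges over the $2n$ literals $x_i$ and $1-x_i$. By the form of $g$, we can take each $F_\ell$ to be an expression in the auxiliary variables whose constants are affine functions of $x$. Each auxiliary variable occurs twice in total, and products are nested at most two deep.

For each $i$, create one shared state $e_i$, which moves to the target with probability $x_i$ and to a sink otherwise. Put
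$$\beta=\tfrac14+\tfrac1{4n}\sum_ix_i .$$
For an affine function $a$ and a large enough $\mu$, the coefficients of $\beta+a/\mu$ are non-negative and sum to at most one. So a constant distribution over the target, the sink and the $e_i$ has reachability probability $\beta+a/\mu$.

Now repeat the induction of Lemma 3, with a state of reachability probability $\beta$ in place of the fair coin. This gives states $f_\ell$ with reachability probability $\beta+F_\ell/\mu$. By mixing with $\beta$, we can use a common $\mu$ for all $\ell$.

The initial state chooses $i$ uniformly and enters a second state with parameter $x_i$. This state selects each of the literals $\ell=x_i$ and $\ell=1-x_i$ with probability $\ell$. With probability $1/2$ we then enter $f_\ell$. Otherwise we stop, reaching the target with probability $1/2$ if $\ell=x_i$ and $3/4$ if $\ell=1-x_i$. Thus
$$\mathsf{sol}=\tfrac12\Bigl(\beta-\frac F{n\mu}\Bigr)+\tfrac12(1-\beta)=\frac12-\frac F{2n\mu}.$$
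A path meets at most one selecting state, two auxiliary states and one state $e_i$. ∎

*Proof of Theorem 2.* Map the range of an ETR-INV instance affinely to $[0,1]$. Express products by $xy=2h^2-(x^2+y^2)/2$, where $h=(x+y)/2$. Naming the squares gives a system of affine equations and squarings $y=x^2$ over the unit cube.

Let $\Phi$ be the sum of the squared residuals of this system. By Lemma 1, there is a polynomially bounded $k$ such that $\min\Phi>\gamma:=2^{-2^k}$ for negative instances.

Add fresh variables and the equations $z_0=1/2$ and $z_i=z_{i-1}^2$ for $1\le i\le k$. Call their residuals $d_i$, and put $\Psi=\sum_id_i^2$. Squaring is 2-Lipschitz on $[0,1]$, so $|z_k-\gamma|\le\sum_i2^{k-i}|d_i|$. By Cauchy–Schwarz,
$$z_k^2\le2\gamma^2+4^{k+1}\Psi .$$

Let $F$ be the sum of the squared residuals of all affine equations, one term $g$ for each squaring, and $-4^{-k-2}z_k^2$. By Lemma 5, a solution of the system yields a point with $F=-4^{-k-2}\gamma^2<0$. For a negative instance, the same lemma gives
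$$F\ge\tfrac12(\Phi+\Psi)-\tfrac18\gamma^2-\tfrac14\Psi>0$$
on the whole cube. Lemma 6 now provides a separating reduction. ∎

### 4.4 Consequences for pMDPs and games

A pMC is a parametric MDP with one action per state. The reachability problems for parametric MDPs lie in ETR under both existential and universal nondeterminism [7]. Theorems 1 and 2 therefore hold for all of those problems too.

A tree-shaped simple pMC is also a one-player game in extensive form. States with constant distributions are chance nodes, and the states sharing a parameter form an information set. Valuations are behavioural strategies. Targets pay $1$ and all other leaves pay $0$. Theorem 1 thus sharpens the hardness result of [5].

**Corollary 1.** *Consider one-player extensive-form games with chance, two actions per decision node, and at most two nodes per information set. Deciding whether a behavioural strategy has expected payoff at least $1/2$ is ETR-complete. The same holds for payoff greater than $1/2$.*

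Membership holds because the expected payoff is an explicit polynomial in the strategy.

## 5 Conclusions

Parameter synthesis for simple pMCs is in P when no parameter is shared, and ETR-complete as soon as parameters may be shared by pairs of states. Hardness persists on trees and, separately, at depth four, for all comparison operators and both kinds of valuations.

Our constructions do not cover two narrower classes of multiplicity two. One consists of the trees of bounded depth. The other consists of the chains whose non-absorbing states lie on a single path, as in the absent-minded driver problem. We also do not show that four is the smallest possible depth in Theorem 2.

## References

[1] M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is ∃ℝ-complete. *J. ACM* 69(1), 2022.

[2] T. Chen, T. Han, M. Kwiatkowska. On the complexity of model checking interval-valued discrete time Markov chains. *Inf. Process. Lett.* 113(7), 2013.

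[3] V. Chonev. Reachability in augmented interval Markov chains. *Reachability Problems*, 2019.

[4] R. J. Duffin, E. L. Peterson, C. Zener. *Geometric Programming: Theory and Application*. Wiley, 1967.

[5] H. Gimbert, S. Paul, B. Srivathsan. A bridge between polynomial optimization and games with imperfect recall. *AAMAS*, 2020. arXiv:2002.09941.

[6] G. Jeronimo, D. Perrucci, E. Tsigaridas. On the minimum of a polynomial function on a basic closed semialgebraic set and applications. *SIAM J. Optim.* 23(1), 2013.

[7] S. Junges, J.-P. Katoen, G. A. Pérez, T. Winkler. The complexity of reachability in parametric Markov decision processes. *J. Comput. Syst. Sci.* 119, 2021. Numbering follows arXiv:2009.13128.

[8] T. Miltzow, R. F. Schmiermann. On classifying continuous constraint satisfaction problems. *FOCS*, 2021.

[9] M. L. Puterman. *Markov Decision Processes*. Wiley, 1994.

[10] T. Quatmann, C. Dehnert, N. Jansen, S. Junges, J.-P. Katoen. Parameter synthesis for Markov models: faster than ever. *ATVA*, 2016.

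[11] M. Schaefer, D. Štefankovič. Fixed points, Nash equilibria, and the existential theory of the reals. *Theory Comput. Syst.* 60(2), 2017.

[12] M. Schaefer, D. Štefankovič. Beyond the existential theory of the reals. arXiv:2210.00571, revised version.

[13] M. Suilen, G. A. Pérez. The complete computational complexity of discounted robust Markov decision processes. arXiv:2612.22698, 2026.

[14] E. Tewolde, C. Oesterheld, V. Conitzer, P. W. Goldberg. The computational complexity of single-player imperfect-recall games. *IJCAI*, 2023. arXiv:2305.17805.
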